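\documentclass[12pt,a4paper]{article}
\usepackage[margin=2.1cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\GL}{\mathrm{GL}(n,\mathbb{C})}
\newcommand{\Un}{\mathrm{U}(n)}
\newcommand{\un}{\mathfrak{u}(n)}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\Jac}{\operatorname{Jac}}
\newcommand{\la}{\langle}
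\newcommand{\ra}{\rangle}

\begin{document}

\begin{center}
{\Large\bf A short derivation of the bi-Hamiltonian structure\\[2pt]
of the Sutherland model with two $\un^*$-valued spins}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Feh\'er showed that the hyperbolic Sutherland model with two $\un^*$-valued spins inherits two compatible Poisson brackets from $T^*\GL$, and that its commuting flows are Hamiltonian for both. We give a short, self-contained proof. On $\Un\times\Un$ invariant functions, the second bracket arises from the canonical one by inserting the operator $X\mapsto\frac12(JX+XJ)$ into Hamilton's equations, where $J$ is the momentum matrix. One commutator of linear maps determines the obstruction to the Jacobi identity. The obstruction vanishes because the derivatives of an invariant function along left and right multiplications are Hermitian matrices. The same fact yields the explicit reduced brackets and their restriction to the model with one spin. The proof does not use the Heisenberg double or analytic continuation.
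\end{abstract}

{\linespread{0.8}\tableofcontents}

\section{Introduction and background}

Many integrable particle systems of Calogero--Moser--Sutherland type are projections of free motion on a Lie group or a symmetric space \cite{OP}. The projection equips them with a Poisson bracket. A system is bi-Hamiltonian, in the sense of Magri \cite{M}, if it is also Hamiltonian for a second bracket and the two brackets are compatible, that is, all their linear combinations are Poisson brackets.

The system considered here comes from $T^*\GL$ by dividing out left and right multiplications by $\Un$. Its variables are positions $q_1>\dots>q_n$, momenta $p_i$, and two spins $\xi^l,\xi^r\in\un\simeq\un^*$ with $\xi^l_{ii}+\xi^r_{ii}=0$. The spins are taken modulo simultaneous conjugation by the diagonal torus $\T^n<\Un$. The Hamiltonian is
\begin{equation}\label{Ham}
\mathcal{H}=\frac12\sum_{i}\bigl(p_i^2-|\xi^l_{ii}|^2\bigr)
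+\sum_{i<j}\frac{|\xi^l_{ij}|^2+|\xi^r_{ij}|^2-2\cosh(q_i-q_j)\,\Re(\xi^r_{ij}\xi^l_{ji})}{\sinh^2(q_i-q_j)} .
\end{equation}
Such models were derived by Feh\'er and Pusztai \cite{FP}; see also \cite{KLOZ,Res}. The case $\xi^l=0$ is the usual hyperbolic spin Sutherland model. Feh\'er found a bi-Hamiltonian structure for that case in \cite{F19}, and for its holomorphic version in \cite{F21}.

The general case is the subject of \cite{F}. Its main result is that the canonical bracket of $T^*\GL$ and a certain quadratic bracket descend to two explicit compatible Poisson brackets, for which the spectral invariants of the Lax matrix, including \eqref{Ham}, generate bi-Hamiltonian flows. In \cite{F}, the Jacobi identity of the quadratic bracket is imported from the Heisenberg double \cite{STS}, by a local change of variables as in \cite{F21} followed by analytic continuation. Compatibility, closure on invariant functions, restriction to $\xi^l=0$ and the passage to spin variables are then established by separate calculations.

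We prove these results by a shorter route. Write the points of $T^*\GL$ as pairs of matrices $(g,J)$, and let $DH$ and $D'H$ be the derivatives of a function $H$ along the lifts of left and right multiplications. Both brackets can be treated at once through the equations of motion
\begin{equation}\label{eom}
\dot g=(\sigma\, d_2H)\,g,\qquad \dot J=-\sigma\, DH,
\end{equation}
where $d_2H$ is the gradient in $J$. For the first bracket $\sigma$ is the identity, and for the second $\sigma X=\frac12(JX+XJ)$. We show that the quadratic bracket of \cite{F} differs from the one defined by \eqref{eom} by a bilinear expression in $D$ and $D'$, and that the latter bracket violates the Jacobi identity by a trilinear expression in $D$ and $D'$. For $\Un\times\Un$ invariant functions these derivatives are Hermitian, and both expressions vanish.

Section \ref{S2} contains the two identities just mentioned. Section \ref{S3} carries out the reduction, Section \ref{S4} introduces the spins, and Section \ref{S5} concludes. Appendix \ref{A} proves the Jacobi identity for functions that are not invariant, which the reduction itself does not need.

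The statements being proved are Feh\'er's, and our contribution is the derivation. The main result is Theorem \ref{main} together with Proposition \ref{flows}; these cover Theorems 3.4, 3.5 and Propositions 3.6, 3.8 of \cite{F}. Theorem \ref{herm} and Proposition \ref{spin} give the two results whose proofs involve Appendices B and C of \cite{F}. Propositions \ref{free} and \ref{full} recover the unreduced bi-Hamiltonian hierarchy. Beyond matrix algebra, we use only the singular value decomposition and textbook facts on cotangent bundles and bivector fields.

\begin{remark}
Several ingredients have known sources. The bracket $P_2$ below is a matrix version of the quasi-Poisson double of Alekseev, Kosmann-Schwarzbach and Meinrenken \cite[Section 5]{AKSM}, and $P_2+P_1$ is, up to conventions, Van den Bergh's bracket for the quiver with one arrow \cite{VdB}. Thus Proposition \ref{jac} is known in that language; we prove it directly. The condition that makes its right-hand side vanish is the one defining the reducing subgroups of Li-Bland and \v{S}evera \cite[Section 3]{LS}, and Appendix \ref{A} is an instance of twisting \cite{AKS}. We are not aware of an earlier application of these ideas to the theorem of \cite{F}. The use of the shift $J\mapsto J+t\mathbf{1}$, the observation that the $r$-matrix drops out for invariant functions, and formula \eqref{grad} are taken from \cite{F21,F}. The spin variables, and the idea of computing their brackets by pulling back differential forms, come from \cite{FP}.
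\end{remark}

\section{Two brackets on the cotangent bundle of \texorpdfstring{$\GL$}{GL(n,C)}}\label{S2}

Throughout, functions are real and smooth. The group $G:=\GL$ and its Lie algebra $\cG$ are regarded as real, with the pairing $\la X,Z\ra:=\Re\tr(XZ)$. The strictly upper triangular, diagonal and strictly lower triangular parts of $X$ are $X_>$, $X_0$ and $X_<$. We put $X^\pm:=\frac12(X\mp X^*)$, so that $\cG^+=\un$ and $\cG^-$ is the space of Hermitian matrices. These two spaces are orthogonal complements of each other, whence
\begin{equation}\label{star}
\la X^*,Z\ra=\la X,Z^*\ra=\la X^-,Z^-\ra-\la X^+,Z^+\ra .
\end{equation}
Define
\[
rX:=\tfrac12(X_>-X_<),\qquad r_\pm:=r\pm\tfrac12\mathrm{id},\qquad
\phi(X_1,X_2,X_3):=\la X_1,[X_2,X_3]\ra .
\]
The operator $r$ is antisymmetric and the form $\phi$ is alternating. If the $X_i$ are Hermitian, then $rX_1$ and $[X_2,X_3]$ are anti-Hermitian. Therefore
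\begin{equation}\label{vanish}
\la rX_1,X_2\ra=0\quad\text{and}\quad\phi(X_1,X_2,X_3)=0\qquad\text{for all } X_1,X_2,X_3\in\cG^- .
\end{equation}

We identify $T^*G$ with $\fM:=G\times\cG=\{(g,J)\}$ in such a way that the canonical one-form is $\theta=\la J,dg\,g^{-1}\ra$. The derivatives of a function $F$ on $\fM$ are defined by
\[
dF=\la\nabla_1F,dg\,g^{-1}\ra+\la d_2F,dJ\ra,\qquad \nabla_1'F:=g^{-1}(\nabla_1F)g .
\]
In a bracket of $F$ and $H$ we always abbreviate
\[
a:=d_2F,\qquad b:=d_2H .
\]
The symbol $-(F\leftrightarrow H)$ means that the whole preceding expression is subtracted with $F$ and $H$ exchanged. The two brackets of \cite{F} are the canonical bracket
\begin{equation}\label{PB1}
\{F,H\}_1=\la\nabla_1F,b\ra-\la\nabla_1H,a\ra+\la J,[a,b]\ra
\end{equation}
and the quadratic bracket
\begin{equation}\label{PB2}
\begin{aligned}
\{F,H\}_2={}&\la r\nabla_1F,\nabla_1H\ra-\la r\nabla_1'F,\nabla_1'H\ra+\la[J,a],r_+(bJ)-r_-(Jb)\ra\\
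&+\la\nabla_1F,r_+(bJ)-r_-(Jb)\ra-\la\nabla_1H,r_+(aJ)-r_-(Ja)\ra .
\end{aligned}
\end{equation}
We take \eqref{PB2} as a definition and assume none of its properties.

The group $G\times G$ acts on $\fM$ by $(g,J)\mapsto(\eta g\zeta^{-1},\eta J\eta^{-1})$. The derivative of $F(e^{tX}ge^{tX'},e^{tX}Je^{-tX})$ at $t=0$ is $\la DF,X\ra+\la D'F,X'\ra$, where
\begin{equation}\label{D}
DF:=\nabla_1F+[J,a],\qquad D'F:=\nabla_1'F .
\end{equation}
Introduce the symmetric operators $\sigma_1X:=X$ and $\sigma_2X:=\frac12(JX+XJ)$, and set
\begin{equation}\label{P}
P_s(F,H):=\la\nabla_1F,\sigma_sb\ra-\la\nabla_1H,\sigma_sa\ra+\la[J,a],\sigma_sb\ra,\qquad s=1,2 .
\end{equation}
The last term equals $\frac1s\la J^s,[a,b]\ra$, so $P_s$ is antisymmetric and defines a bivector field. This field is $G\times G$ invariant, since the action conjugates all matrices in \eqref{P} by $\eta$. Exchanging $a$ and $b$ in the last term gives
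\begin{equation}\label{vf}
P_s(F,H)=\la\nabla_1F,\sigma_sb\ra-\la a,\sigma_sDH\ra .
\end{equation}
In other words, $P_s(\,\cdot\,,H)$ is the vector field \eqref{eom} with $\sigma=\sigma_s$.

\begin{lemma}\label{split}
We have $\{F,H\}_1=P_1(F,H)$ and
\begin{equation}\label{twist}
\{F,H\}_2=P_2(F,H)+\la rDF,DH\ra-\la rD'F,D'H\ra .
\end{equation}
\end{lemma}

\begin{proof}
The first equality is immediate. In \eqref{PB2}, insert $r_+(bJ)-r_-(Jb)=\sigma_2b-r[J,b]$ and the same identity for $a$. The terms without $r$ form $P_2(F,H)$. By the antisymmetry of $r$, the others add up to $\la r(\nabla_1F+[J,a]),\nabla_1H+[J,b]\ra-\la r\nabla'_1F,\nabla'_1H\ra$.
\end{proof}

For a bivector field $P$, let $\Jac_P(F,H,K)$ be the sum of $P(P(F,H),K)$ over the cyclic permutations of $F,H,K$. Recall that this expression is alternating and depends only on the first derivatives of the three functions.

\begin{proposition}\label{jac}
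For every $t\in\R$, the bracket $P=P_2+tP_1$ satisfies
\begin{equation}\label{Jac}
4\Jac_P(F,H,K)=\phi(DF,DH,DK)-\phi(D'F,D'H,D'K).
\end{equation}
\end{proposition}

\begin{proof}
The shift $J\mapsto J+t\mathbf{1}$ commutes with $\nabla_1$, $d_2$, $D$ and $D'$, and it replaces $\sigma_2$ by $\sigma_2+t\sigma_1$. So we may assume that $t=0$.

Use $g$ and $Y:=g^{-1}J$ as coordinates, and write $dF=\la F_g,dg\ra+\la F_Y,dY\ra$. The chain rule gives $gF_g=\nabla_1F+Ja$ and $F_Y=ag$. Hence
\begin{gather}
DF=gF_g-F_YY,\qquad D'F=F_gg-YF_Y,\label{DgY}\\
2P_2(F,H)=\la gF_g,H_YY\ra+\la F_gg,YH_Y\ra-(F\leftrightarrow H),\label{PgY}
\end{gather}
where \eqref{PgY} holds because its two displayed terms add up to $\la\nabla_1F+Ja,bJ+Jb\ra$. These formulae make sense for all $(g,Y)\in\cG\times\cG$. The interchange of $g$ and $Y$ turns $(P_2,D,D')$ into $(-P_2,-D',-D)$, and so it preserves both sides of \eqref{Jac}. It suffices to test \eqref{Jac} on functions that are linear in $g$ or linear in $Y$, and the symmetry leaves two cases. Let $\alpha,\beta,\gamma$ be constant matrices.

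If $F,H,K$ are $\la\alpha,g\ra$, $\la\beta,g\ra$, $\la\gamma,g\ra$, their brackets vanish. The right-hand side of \eqref{Jac} is $\phi(g\alpha,g\beta,g\gamma)-\phi(\alpha g,\beta g,\gamma g)$, which is zero by the cyclicity of the trace.

Now let $F=\la\alpha,g\ra$, $H=\la\beta,Y\ra$ and $K=\la\gamma,Y\ra$. By \eqref{PgY}, the derivation $2P_2(\,\cdot\,,H)$ annihilates $Y$ and sends $g$ to $T_\beta g:=\beta Yg+gY\beta$. Since left and right multiplications commute,
\begin{align*}
4\Jac_{P_2}(F,H,K)=\la\alpha,[T_\beta,T_\gamma]g\ra
&=\la\alpha,[\beta Y,\gamma Y]g-g[Y\beta,Y\gamma]\ra\\
&=\phi(g\alpha,\beta Y,\gamma Y)-\phi(\alpha g,Y\beta,Y\gamma).
\end{align*}
By \eqref{DgY}, this is the right-hand side of \eqref{Jac}.
\end{proof}

The Hamiltonians of the hierarchy are the real and imaginary parts of $\frac1k\tr J^k$, which we write as
\begin{equation}\label{Hk}
H_k^c:=\tfrac1k\Re\tr(cJ^k),\qquad k\geq1,\quad c\in\{1,-\ri\}.
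\end{equation}

\begin{proposition}\label{free}
For every function $F$,
\begin{equation}\label{rec}
\{F,H^c_k\}_2=\{F,H^c_{k+1}\}_1=\la\nabla_1F,cJ^k\ra .
\end{equation}
The corresponding flow is $(\exp(tcJ^k)g,J)$, and the functions \eqref{Hk} are in involution for both brackets.
\end{proposition}

\begin{proof}
We have $d_2H_k^c=cJ^{k-1}$ and $DH_k^c=D'H_k^c=0$. Thus \eqref{rec} follows from Lemma \ref{split} and \eqref{vf}. It says that $\dot g=cJ^kg$ and $\dot J=0$, which gives the other claims.
\end{proof}

\section{Reduction by \texorpdfstring{$\Un\times\Un$}{U(n) x U(n)}}\label{S3}

From now on, a function on $\fM$, or on an open subset stable under $\Un\times\Un$, is called \emph{invariant} if it is invariant under this subgroup of $G\times G$. For such a function, $DF$ and $D'F$ are orthogonal to $\un$. That is,
\begin{equation}\label{key}
DF\ \text{and}\ D'F\ \text{are Hermitian}.
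\end{equation}

\begin{proposition}\label{inv}
For invariant functions, $\{F,H\}_s=P_s(F,H)$, $s=1,2$. These are compatible Poisson brackets on the algebra of invariant functions.
\end{proposition}

\begin{proof}
By \eqref{key} and \eqref{vanish}, the $r$-terms in \eqref{twist} and the right-hand side of \eqref{Jac} vanish. The brackets preserve invariance because the bivector fields $P_s$ are invariant. Every linear combination is a multiple of some $P_2+tP_1$ or of the canonical bracket $P_1$, and so obeys the Jacobi identity.
\end{proof}

To make the brackets explicit, let $\cC$ be the set of real matrices $q=\diag(q_1,\dots,q_n)$ with $q_1>\dots>q_n$, and put $q_{ij}:=q_i-q_j$. For $q\in\cC$, define operators $R=R(q)$ and $S=S(q)$ on $\cG$ by $(RX)_{ii}=(SX)_{ii}=0$ and
\[
(RX)_{ij}=X_{ij}\coth q_{ij},\qquad (SX)_{ij}=X_{ij}/\sinh q_{ij}\qquad(i\neq j).
\]
Both are antisymmetric and map $\cG^\pm$ into $\cG^\mp$.

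\begin{lemma}\label{lin}
Let $q\in\cC$. A matrix $Z\in\cG$ is determined by the real diagonal matrix $Z_0^-$ and the anti-Hermitian matrices $Z^+$ and $(e^{-q}Ze^q)^+$ through
\begin{equation}\label{Z}
Z=Z_0^-+Z^++RZ^+-S(e^{-q}Ze^q)^+ .
\end{equation}
The only relation among these three matrices is that the last two have the same diagonal.
\end{lemma}

\begin{proof}
Since $(e^{-q}Ze^q)_{ij}=e^{-q_{ij}}Z_{ij}$, we have $(e^{-q}Ze^q)^+_{ij}=Z^+_{ij}\cosh q_{ij}-Z^-_{ij}\sinh q_{ij}$. For $i=j$ this is the stated relation, and for $i\ne j$ it can be solved uniquely for $Z^-_{ij}$.
\end{proof}

Let $\fM^\reg\subset\fM$ be the dense open set on which $g$ has distinct singular values, and let
\[
\fM_0^\reg:=\{(e^q,J)\mid q\in\cC,\ J\in\cG\}.
\]
The torus $\T^n$ acts on $\fM_0^\reg$ by conjugating $J$. By the singular value decomposition, the map
\[
\pi:\ N:=\Un\times\Un\times\fM_0^\reg\to\fM^\reg,\qquad (u,v,e^q,J)\mapsto(u^{-1}e^qv,\,u^{-1}Ju),
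\]
is onto, and its fibres are the orbits $\{(\tau u,\tau v,e^q,\tau J\tau^{-1})\mid\tau\in\T^n\}$. Differentiating $g=u^{-1}e^qv$, we obtain for every $Z\in\cG$
\begin{equation}\label{form}
\la u^{-1}Zu,dg\,g^{-1}\ra=\la Z_0^-,dq\ra-\la Z^+,du\,u^{-1}\ra+\la(e^{-q}Ze^q)^+,dv\,v^{-1}\ra .
\end{equation}
By Lemma \ref{lin} this covector vanishes only for $Z=0$, so $\pi$ is a submersion. It follows that each $f\in C^\infty(\fM_0^\reg)^{\T^n}$ is the restriction of a unique smooth invariant function $F$ on $\fM^\reg$. The \emph{reduced brackets} $\{f,h\}_s^\red$ are defined as the restrictions of $\{F,H\}_s$ to $\fM_0^\reg$. There we have $a=d_2f$ and $b=d_2h$, and we put $\nabla_1f:=\diag(\partial f/\partial q_1,\dots,\partial f/\partial q_n)$.

\begin{theorem}\label{main}
The reduced brackets are compatible Poisson brackets on $C^\infty(\fM_0^\reg)^{\T^n}$, and also on its subalgebra formed by the restrictions of the invariant functions on all of $\fM$. For $s=1,2$,
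\begin{equation}\label{red}
\{f,h\}_s^\red=\bigl\la\nabla_1f+R[a,J]^++\tfrac12[J,a]^*,\ \sigma_sb\bigr\ra-(f\leftrightarrow h).
\end{equation}
Equivalently,
\begin{align}
\{f,h\}_1^\red={}&\la\nabla_1f+R[a,J]^+,b^-\ra-\la\nabla_1h+R[b,J]^+,a^-\ra\notag\\
&+\la J^+,[a^-,b^-]-[a^+,b^+]\ra,\label{red1}\\[4pt]
2\{f,h\}_2^\red={}&\la\nabla_1f+R[a,J]^+,(Jb+bJ)^-\ra\notag\\
&+\la(Ja)^-,(bJ)^-\ra-\la(Ja)^+,(bJ)^+\ra-(f\leftrightarrow h).\label{red2}
\end{align}
\end{theorem}

\begin{proof}
The first assertion is Proposition \ref{inv}, applied on $\fM^\reg$ and on $\fM$. For the formulae, let $Z=\nabla_1F(e^q,J)$. Then $Z_0^-=\nabla_1f$, while \eqref{key} says that $Z^+=[a,J]^+$ and $(e^{-q}Ze^q)^+=0$. Lemma \ref{lin} gives
\begin{equation}\label{grad}
\nabla_1F=\nabla_1f+[a,J]^++R[a,J]^+ .
\end{equation}
As the last term of \eqref{P} is antisymmetric, $P_s(F,H)=\la\nabla_1F+\frac12[J,a],\sigma_sb\ra-(F\leftrightarrow H)$. Now \eqref{red} follows from \eqref{grad} and the identity $\frac12X-X^+=\frac12X^*$ for $X=[J,a]$.

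The matrix $\nabla_1f+R[a,J]^+$ is Hermitian, so it pairs only with $(\sigma_sb)^-$. This accounts for the terms of \eqref{red1} and \eqref{red2} that contain $\nabla_1$ or $R$. For $s=1$, the remaining terms of \eqref{red} are
\[
\tfrac12\la J,[a,b^*]+[a^*,b]\ra=\la J^+,[a^-,b^-]-[a^+,b^+]\ra .
\]
For $s=2$, twice the remaining terms are
\[
\tfrac12\la(Ja-aJ)^*,Jb+bJ\ra-(f\leftrightarrow h)=\la(Ja)^*,bJ\ra-(f\leftrightarrow h),
\]
because the form \eqref{star} is symmetric. Expanding by \eqref{star} gives \eqref{red2}.
\end{proof}

\begin{proposition}\label{flows}
The restrictions $h_k^c$ of the Hamiltonians \eqref{Hk} are in involution for both reduced brackets, and $\{\,\cdot\,,h_k^c\}_2^\red=\{\,\cdot\,,h_{k+1}^c\}_1^\red$. This derivation is induced by the vector field
\begin{equation}\label{Lax}
\dot q=W_0^-,\qquad \dot J=[RW^--W^+,J],\qquad\text{where } W:=cJ^k .
\end{equation}
\end{proposition}

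\begin{proof}
Restrict Proposition \ref{free} to $\fM_0^\reg$. By \eqref{grad} and the antisymmetry of $R$,
\[
\la\nabla_1F,W\ra=\la\nabla_1f,W_0^-\ra+\la[a,J],W^+-RW^-\ra
=\la\nabla_1f,W_0^-\ra+\la a,[RW^--W^+,J]\ra.\qedhere
\]
\end{proof}

\section{The spin Sutherland models}\label{S4}

\subsection{One spin: Hermitian Lax matrices}

Let $\fM^\reg_{0,\pm}$ be the submanifold of $\fM_0^\reg$ on which $J\in\cG^\pm$. The vector fields \eqref{Lax} are tangent to both submanifolds, because $RW^--W^+$ is anti-Hermitian. On either of them $W$ is Hermitian or anti-Hermitian, depending on $k$ and $c$. If $W$ is anti-Hermitian, the vector field vanishes, as $[W,J]=0$. The fields that remain on $\fM^\reg_{0,-}$ form the spin Sutherland hierarchy
\[
\dot q=(J^k)_0,\qquad \dot J=[R(J^k),J].
\]
Those that remain on $\fM^\reg_{0,+}$ give the same equations for $-\ri J$, up to overall signs.

We say that a reduced bracket \emph{restricts} to one of these submanifolds if the values of $\{f,h\}^\red_s$ there depend only on the values of $f$ and $h$ there. The restricted brackets then inherit the Jacobi identity and compatibility.

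\begin{theorem}\label{herm}
Both reduced brackets restrict to $\fM^\reg_{0,-}$, and the second also restricts to $\fM^\reg_{0,+}$. For $f,h\in C^\infty(\fM^\reg_{0,-})^{\T^n}$, with Hermitian gradients $a=d_2f$ and $b=d_2h$, the restricted brackets are
\begin{align}
\{f,h\}^\red_{1,-}&=\la\nabla_1f,b\ra-\la\nabla_1h,a\ra+\la J,[Ra,b]+[a,Rb]\ra,\label{m1}\\
\{f,h\}^\red_{2,-}&=\la\nabla_1f,Jb\ra-\la\nabla_1h,Ja\ra+2\la Ja,R(Jb)\ra.\label{m2}
\end{align}
\end{theorem}

\begin{proof}
Let $H$ be invariant. The vector field $P_s(\,\cdot\,,H)$ has $\dot J=-\sigma_sDH$. By \eqref{key}, this is Hermitian whenever $J$ is Hermitian. Hence, if $F$ vanishes on the invariant submanifold $\{J\in\cG^-\}$ of $\fM^\reg$, so does $P_s(F,H)$. This proves that both brackets restrict. The same argument applies to $s=2$ and $J\in\cG^+$, since $\sigma_2DH$ is then anti-Hermitian.

To obtain the formulae, extend $f$ and $h$ so that they do not depend on $J^+$, and use \eqref{red} with $J,a,b$ Hermitian. The term $[J,a]^*$ drops out, being orthogonal to the Hermitian matrix $\sigma_sb$. For $s=1$, the identity $\la R[a,J],b\ra=\la J,[a,Rb]\ra$ gives \eqref{m1}. For $s=2$ we have $\sigma_2b=(Jb)^-$ and $[a,J]=-2(Ja)^+$. The terms containing $R$ are therefore
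\[
2\la(Ja)^+,R(Jb)^-\ra+2\la(Ja)^-,R(Jb)^+\ra=2\la Ja,R(Jb)\ra,
\]
which gives \eqref{m2}.
\end{proof}

These are the brackets first found in \cite{F19}.

\subsection{Two spins: arbitrary Lax matrices}

On $\fM_0^\reg$, put
\begin{equation}\label{spins}
p:=J_0^-,\qquad \xi^l:=-J^+,\qquad \xi^r:=(e^{-q}Je^q)^+ .
\end{equation}
By Lemma \ref{lin}, the variables $(q,p,\xi^l,\xi^r)$ parametrize $\fM_0^\reg$, subject only to $(\xi^l+\xi^r)_0=0$, and
\begin{equation}\label{Jpar}
J=p-\xi^l-R\xi^l-S\xi^r .
\end{equation}
The torus conjugates both spins and fixes $q$ and $p$. We have $h_1^1=\sum_ip_i$ and
\[
h_2^1=\frac12\sum_{i,j}\bigl(|J^-_{ij}|^2-|J^+_{ij}|^2\bigr)
=\frac12\sum_i\bigl(p_i^2-|\xi^l_{ii}|^2\bigr)
+\sum_{i<j}\Bigl(\frac{|\xi^l_{ij}\cosh q_{ij}+\xi^r_{ij}|^2}{\sinh^2q_{ij}}-|\xi^l_{ij}|^2\Bigr).
\]
Since $\overline{\xi^l_{ij}}=-\xi^l_{ji}$, this is the Hamiltonian \eqref{Ham}.\footnote{The sign of the mixed term agrees with \cite{FP}. The introduction of the arXiv text of \cite{F} displays the opposite sign for the same Lax matrix. This appears to be a misprint, and it does not affect the brackets.} The submanifold $\fM^\reg_{0,-}$ is given by $\xi^l=0$.

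\begin{proposition}\label{spin}
Let $f,h$ be $\T^n$ invariant functions of the unconstrained variables $(q,p,\xi^l,\xi^r)$. The first reduced bracket of their restrictions to $(\xi^l+\xi^r)_0=0$ is the restriction of
\begin{equation}\label{spinPB}
\sum_{i}\Bigl(\frac{\partial f}{\partial q_i}\frac{\partial h}{\partial p_i}-\frac{\partial h}{\partial q_i}\frac{\partial f}{\partial p_i}\Bigr)
+\la\xi^l,[d_{\xi^l}f,d_{\xi^l}h]\ra+\la\xi^r,[d_{\xi^r}f,d_{\xi^r}h]\ra,
\end{equation}
where $d_{\xi^l}$ and $d_{\xi^r}$ denote the $\un$-valued gradients.
\end{proposition}

\begin{proof}
The right-trivialized cotangent bundle of $\cC\times\Un\times\Un$ has the canonical one-form
\[
\hat\theta=\la p,dq\ra+\la\xi^l,du\,u^{-1}\ra+\la\xi^r,dv\,v^{-1}\ra .
\]
As in \eqref{PB1}, its canonical bracket is \eqref{spinPB} for functions independent of $u$ and $v$. Through \eqref{spins}, the domain $N$ of $\pi$ becomes the submanifold $(\xi^l+\xi^r)_0=0$ of this cotangent bundle. Formula \eqref{form} with $Z=J$ says that $\pi^*\theta=\hat\theta|_N$.

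The components of $(\xi^l+\xi^r)_0$ generate the torus action, so the Hamiltonian vector field $X_h$ is tangent to $N$. Let $F,H$ be the invariant functions on $\fM^\reg$ with $F\circ\pi=f|_N$ and $H\circ\pi=h|_N$. For every vector $w$ tangent to $N$,
\[
d\theta(\pi_*w,\pi_*X_h)=d\hat\theta(w,X_h)=dh(w)=dH(\pi_*w).
\]
Since $\pi$ is a submersion, $\pi_*X_h$ is the canonical Hamiltonian vector field of $H$. Thus $\{F,H\}_1\circ\pi=X_hf$ on $N$, as claimed.
\end{proof}

Every element of $C^\infty(\fM_0^\reg)^{\T^n}$ has a $\T^n$ invariant extension that does not depend on the diagonal of $\xi^r$. With this choice, \eqref{spinPB} is the formula in \cite[Section 4.2]{F}.

\section{Conclusion}\label{S5}

We have recovered the bi-Hamiltonian structure of the two-spin Sutherland model from the identities \eqref{twist} and \eqref{Jac} and the observation \eqref{key}. That observation removes the $r$-matrix, proves the Jacobi identity for the whole pencil, determines $\nabla_1F$ on $\fM_0^\reg$, and shows that the brackets restrict to Hermitian Lax matrices. The problem raised in \cite{F} of describing the symplectic leaves of \eqref{m2} is not addressed here. The twisted moment maps of \cite{LS} may be a useful tool for it.

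\appendix
\section{The Jacobi identity before reduction}\label{A}

\begin{proposition}\label{full}
The brackets \eqref{PB1} and \eqref{PB2} are compatible Poisson brackets on $C^\infty(\fM)$.
\end{proposition}

\begin{proof}
By Lemma \ref{split}, $\{\ ,\ \}_2+t\{\ ,\ \}_1=P+\Lambda-\Lambda'$, where
\[
P=P_2+tP_1,\qquad\Lambda(F,H)=\la rDF,DH\ra,\qquad\Lambda'(F,H)=\la rD'F,D'H\ra .
\]
The generators $V_XF:=\la DF,X\ra$ and $V'_XF:=\la D'F,X\ra$ of the $G\times G$ action preserve $P$ and satisfy
\[
[V_X,V_Z]=-V_{[X,Z]},\qquad[V'_X,V'_Z]=V'_{[X,Z]},\qquad[V_X,V'_Z]=0 .
\]
Now $\Lambda$ is a linear combination of the $V_X\wedge V_Z$ with constant coefficients, and $\Lambda'$ is such a combination of the $V'_X\wedge V'_Z$. By the Leibniz rule, the Schouten bracket of any two distinct fields among $P,\Lambda,\Lambda'$ vanishes. Hence $\Jac_{P+\Lambda-\Lambda'}=\Jac_P+\Jac_\Lambda+\Jac_{\Lambda'}$.

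Let $x,y,z$ be the values of $DF,DH,DK$ at a fixed point. At that point
\[
\Lambda(\Lambda(F,H),K)=-V_{rz}\la rDF,DH\ra=V_{rz}V_{ry}F-V_{rz}V_{rx}H .
\]
In the cyclic sum, the second derivatives of $F$ combine into $[V_{rz},V_{ry}]F=\phi(x,ry,rz)$. Thus
\[
\Jac_\Lambda(F,H,K)=\phi(x,ry,rz)+\phi(rx,y,rz)+\phi(rx,ry,z)=-\tfrac14\phi(x,y,z).
\]
The last equality is the modified classical Yang--Baxter equation. To check it, take $x,y,z$ to be eigenvectors of $2r$ with eigenvalues $\epsilon_1,\epsilon_2,\epsilon_3\in\{0,\pm1\}$. If both $1$ and $-1$ occur, then $\epsilon_2\epsilon_3+\epsilon_1\epsilon_3+\epsilon_1\epsilon_2=-1$. Otherwise the three matrices are all upper triangular or all lower triangular, and both sides vanish.

The same calculation with the opposite commutation rule gives $\Jac_{\Lambda'}(F,H,K)=\frac14\phi(D'F,D'H,D'K)$. By \eqref{Jac}, the three contributions add up to zero for every $t$.
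\end{proof}

\begin{thebibliography}{99}

\bibitem{AKS}
A.~Alekseev and Y.~Kosmann-Schwarzbach, \emph{Manin pairs and moment maps}, J. Differential Geom. 56 (2000) 133--165; arXiv:math/9909176.

\bibitem{AKSM}
A.~Alekseev, Y.~Kosmann-Schwarzbach and E.~Meinrenken, \emph{Quasi-Poisson manifolds}, Canad. J. Math. 54 (2002) 3--29; arXiv:math/0006168.

\bibitem{F19}
L.~Feh\'er, \emph{Bi-Hamiltonian structure of a dynamical system introduced by Braden and Hone}, Nonlinearity 32 (2019) 4377--4394; arXiv:1901.03558.

\bibitem{F21}
L.~Feh\'er, \emph{Bi-Hamiltonian structure of spin Sutherland models: the holomorphic case}, Ann. Henri Poincar\'e 22 (2021) 4063--4085; arXiv:2101.11484.

\bibitem{F}
L.~Feh\'er, \emph{Bi-Hamiltonian structure of Sutherland models coupled to two $\un^*$-valued spins from Poisson reduction}, arXiv:2109.07391.

\bibitem{FP}
L.~Feh\'er and B.G.~Pusztai, \emph{A class of Calogero type reductions of free motion on a simple Lie group}, Lett. Math. Phys. 79 (2007) 263--277; arXiv:math-ph/0609085.

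\bibitem{KLOZ}
S.~Kharchev, A.~Levin, M.~Olshanetsky and A.~Zotov, \emph{Quasi-compact Higgs bundles and Calogero--Sutherland systems with two types of spins}, J. Math. Phys. 59 (2018) 103509.

\bibitem{LS}
D.~Li-Bland and P.~\v{S}evera, \emph{Moduli spaces for quilted surfaces and Poisson structures}, Doc. Math. 20 (2015) 1071--1135; arXiv:1212.2097.

\bibitem{M}
F.~Magri, \emph{A simple model of the integrable Hamiltonian equation}, J. Math. Phys. 19 (1978) 1156--1162.

\bibitem{OP}
M.A.~Olshanetsky and A.M.~Perelomov, \emph{Classical integrable finite-dimensional systems related to Lie algebras}, Phys. Rep. 71 (1981) 313--400.

\bibitem{Res}
N.~Reshetikhin, \emph{Spin Calogero--Moser models on symmetric spaces}, arXiv:1903.03685.

\bibitem{STS}
M.A.~Semenov-Tian-Shansky, \emph{Dressing transformations and Poisson group actions}, Publ. RIMS 21 (1985) 1237--1260.

\bibitem{VdB}
M.~Van den Bergh, \emph{Double Poisson algebras}, Trans. Amer. Math. Soc. 360 (2008) 5711--5769; arXiv:math/0410528.

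\end{thebibliography}

\end{document}
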